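\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\CP{\mathbb{CP}}
\def\fg{\mathfrak g}\def\ft{\mathfrak t}\def\fl{\mathfrak l}\def\fh{\mathfrak h}
\def\fm{\mathfrak m}\def\fk{\mathfrak k}\def\fn{\mathfrak n}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\red{{\mathrm{red}}}\def\vac{{\mathrm{vac}}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Quantization and Reduction without a Moment Map}
\author{Claude}
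\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannas da Silva, Karshon and Tolman showed that spin$^c$ quantization commutes with reduction by a circle at any splitting hypersurface that satisfies an inequality at the fixed points. We extend this to proper cocompact actions of unimodular Lie groups, with an equivariant map to the Lie algebra that need not be a moment map. The inequality is weakened to a nonresonance condition, which is sharp for tori. The conclusion is strengthened from an equality of indices to an equality in the $K$-homology of the orbit space. The multiplicity formula of Paradan and Vergne follows, in this stronger form.
\end{abstract}

\maketitle

\section{Introduction}

When an elliptic operator commutes with a group, one would like to count its invariant solutions on a smaller space, from which the symmetry has been removed. For a Dirac operator the index is called the {\bf quantization}. The smaller space is produced by {\bf reduction}: one takes a level set of an equivariant map and divides by the group. The expectation that the two counts agree is the principle that {\bf quantization commutes with reduction}. Guillemin and Sternberg \cite{GS} established it for K\"ahler manifolds, and Meinrenken \cite{M} for symplectic manifolds; other proofs are due to Tian and Zhang \cite{TZ} and to Paradan \cite{P}.

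Cannas da Silva, Karshon and Tolman \cite[Theorem 3]{CKT} found that for a circle action neither a symplectic form nor a moment map is needed. One may quantize any spin$^c$ structure and reduce at any splitting hypersurface, provided that the fixed points of large fiber weight lie on the correct side of it.

Later work has enlarged the group but has kept the moment map. Paradan and Vergne \cite{PV1} treat spin$^c$ actions of all compact connected groups, reducing by the moment map of a connection on the determinant line bundle. Hochs and Song \cite{HS} extend this to proper moment maps on noncompact manifolds. General Clifford modules are treated in \cite{P,PV2}, under positivity assumptions, for {\bf abstract moment maps}: equivariant maps whose $X$-component is locally constant on the set of points fixed by $X$, for each $X$ in the Lie algebra. For noncompact groups there are theorems for high powers of a line bundle \cite{MZ,HM}, and formulas induced from a maximal compact subgroup \cite{HM,HS2}. Approaches through $K$-homology and $KK$-theory appear in \cite{S2,R}, again for moment maps and with an equality of indices as the conclusion.

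For a circle, every splitting hypersurface is a level set of an abstract moment map. The analogous statement fails for a two-torus, even up to cobordism of the reduced spaces (Example \ref{sphere}). So the freedom found in \cite{CKT} is not recovered in higher rank by the results just listed.

In this paper we recover it. Our main theorem, Theorem \ref{main}, goes beyond the earlier ones in three respects.
\begin{enumerate}
\item It allows any equivariant map to the Lie algebra, any Clifford module, and any unimodular Lie group acting properly with compact quotient.
\item Its hypothesis is not an inequality but the absence of invariants in an explicit representation, which we call {\bf nonresonance}. This is weaker than the hypothesis of \cite{CKT} even for circles. For tori, no type of resonance at a nonzero value can be permitted (Proposition \ref{sharp}).
\item Its conclusion holds in the integral $K$-homology of the orbit space. It therefore identifies higher indices and torsion invariants as well as multiplicities.
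\end{enumerate}

Sections \ref{sec:Q} and \ref{sec:R} define quantization and reduction. Section \ref{sec:main} states three theorems, in increasing generality, and derives the first two from the third. Section \ref{sec:cor} specializes to moment maps and lifts the theorems of Meinrenken, Mathai--Zhang and Paradan--Vergne to $K$-homology.

The main theorem is proved in sections \ref{sec:def} and \ref{sec:proof}. We use the deformed Dirac operator of Tian and Zhang \cite{TZ}. Index theory for such deformations by general equivariant maps was developed by Braverman \cite{Br}; see also Song \cite{S1}. Without a moment map the critical set can be very irregular, and the critical values can vary continuously, so it cannot be analyzed one critical value at a time. Instead we prove a spectral gap near each single orbit, by means of a Koszul complex on the slice. Such estimates can be patched together over any closed set.

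We assume throughout that the orbit space is compact, so the non-cocompact results of \cite{HS,HM} are not covered. Our reduced spaces are orbifolds, and sharpness is proved only for tori.

\section{Quantization}\label{sec:Q}

Let $G$ be a unimodular Lie group, for instance a compact one, acting properly on a manifold $M$ with $M/G$ compact. All metrics and connections are $G$-invariant; they exist by averaging. Signs are fixed in Appendix \ref{conv}.

\subsection{Quantization of Clifford modules}
Let $E=E^+\oplus E^-$ be an equivariant graded Clifford module over $M$, and let $D=\sum c(e_j)\nabla_{e_j}$ be the Dirac operator of a Clifford connection. Choose a compactly supported smooth function $\chi\ge0$ with $\int_G\chi(gx)\,dg=1$ for all $x$. Let $L^2(E)^G$ be the completion of the smooth invariant sections for the norm $\|s\|^2=\int_M\chi|s|^2$.

By unimodularity, this norm does not depend on $\chi$, and $\int\chi\operatorname{div}Y=0$ for invariant vector fields $Y$. So invariant sections can be integrated by parts. By ellipticity, $D$ is essentially self-adjoint on $L^2(E)^G$ with compact resolvent; compare \cite[\S2]{MZ}. Its commutator with a smooth invariant function is bounded. Hence $D$ is an unbounded cycle \cite{BJ} and defines the {\bf invariant quantization}
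$$Q(M,E)^G\in K_0(M/G)=KK(C(M/G),\C).$$
This class is unchanged by bounded odd self-adjoint perturbations of $D$ and by deformations of the metric. Its {\bf index}, that is, its image in $K_0(\mathrm{point})=\Z$, is $\dim(\ker D^+)^G-\dim(\ker D^-)^G$. A Clifford module over a compact orbifold defines a class in the $K$-homology of the orbifold in the same way.

The next lemma will be our means of comparing classes.

\begin{Lemma}\label{vanish}
Let $P_t$, $t\ge t_0$, be unbounded cycles for $K_0(X)$ on a fixed graded Hilbert space $H$ with a fixed action of $C(X)$. Assume that $P_t-P_{t_0}$ is bounded and norm continuous in $t$, that $P_t$ is invertible with $\|P_t^{-1}\|\to0$, and that $\sup_t\|[P_t,f]\|<\infty$ for $f$ in a dense subalgebra. Then the common class of the $P_t$ is zero.
\end{Lemma}

\begin{proof}
The class is represented by $F_t=\sign P_t=\frac1\pi\,\mathrm{p.v.}\!\int_\R(P_t+i\xi)^{-1}d\xi$, which is norm continuous in $t$. The commutator
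$$[F_t,f]=-\frac1\pi\int_\R(P_t+i\xi)^{-1}[P_t,f](P_t+i\xi)^{-1}\,d\xi$$
is compact and has norm at most $\|[P_t,f]\|\,\|P_t^{-1}\|\to0$. Also $F_t=F_t^*$ and $F_t^2=1$. So $(F_t)$, acting on $C_0([t_0,\infty),H)$, is a Kasparov $(C(X),C[t_0,\infty])$-module. It is a homotopy from $F_{t_0}$ to the zero module.
\end{proof}

\subsection{Spin$^c$ quantization}
Our spin$^c$ manifolds have even dimension, and we describe the structure by its graded spinor bundle $S$. Let $\fg_x$ be the Lie algebra of the stabilizer $G_x$, and let $\beta\in\fg_x$. The {\bf fiber weight} $w_x(\beta)$ is the weight of $\beta$ on the determinant line at $x$. If $\beta$ rotates the planes of $T_xM$ with speeds $a_j\ge0$, its weights on $S_x$ are
\begin{equation}\label{weights}
\tfrac12\Big(w_x(\beta)+\sum\pm a_j\Big).
\end{equation}
For an orthogonal representation $V$, let $\tau(\beta,V)$ be the sum of the speeds with which $\beta$ rotates the planes of $V$. This is half the trace norm of $\beta$ on $V$.

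A connection on the determinant line bundle gives a {\bf presymplectic} (closed) two-form $\omega$ and an equivariant {\bf moment map} $\mu:M\to\fg^*$. They satisfy $d\langle\mu,X\rangle=\iota(X_M)\omega$, and $2\langle\mu(x),\beta\rangle=w_x(\beta)$ for $\beta\in\fg_x$.

\subsection{Other multiplicities}\label{shift}
Let $G$ be compact and connected, with maximal torus $T$. Identify $\fg^*$ with $\fg$ by an invariant inner product, choose positive roots, and let $\rho$ be half their sum. Let $V_\lambda$ be the irreducible representation of highest weight $\lambda-\rho$, and put
$$Q(M,S)^\lambda:=Q(M,S\otimes V_\lambda^*)^G.$$
Its index is the multiplicity of $V_\lambda$ in the equivariant index of $D$.

The orbit $\cO=G\cdot\lambda$ has a spinor bundle $S_\cO$ with moment map $\xi\mapsto-\xi$ and equivariant index $V_\lambda^*$, by the Borel--Weil theorem. The class $Q(M\times\cO,S\boxtimes S_\cO)^G$ pushes forward to $Q(M,S)^\lambda$ in $K_0(M/G)$. Indeed, the part of the Hilbert space on which $D_\cO=0$ gives $Q(M,S)^\lambda$. On its complement, Lemma \ref{vanish} applies to the graded sum $D_M+D_\cO+t\sign D_\cO$.

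\section{Reduction}\label{sec:R}

Let $\Phi:M\to\fg$ be any smooth equivariant map. It defines an invariant vector field $v(x)=\Phi(x)\cdot x$. We call $x$ {\bf critical} if $v(x)=0$, that is, if $\Phi(x)\in\fg_x$.

\subsection{Reducible submanifolds}

\begin{Definition}\label{reducible}
A {\bf reducible submanifold} is a closed invariant submanifold $Z$ of critical points, possibly empty, together with an invariant complement $N$ to $TZ$ in $TM|_Z$, such that $\dim\fg_z$ is locally constant on $Z$ and the map
$$B:N_z\to\fg\cdot z,\qquad Bn=d\Phi(n)\cdot z,$$
is injective for all $z\in Z$. The {\bf reduced space} is the compact orbifold $M_\red=Z/G$, and $i:M_\red\to M/G$ denotes its inclusion.
\end{Definition}

\begin{Example}\label{level}
If $0$ is a regular value of $\Phi$ and $G$ acts locally freely on $Z=\Phi^{-1}(0)$, then $Z$ is reducible for any $N$, and $B$ is bijective. The splitting hypersurfaces of \cite{CKT} are of this form. The general definition is needed only for Corollary \ref{cor2}.
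\end{Example}

\subsection{Reduction of Clifford modules}\label{redE}
Choose the metric so that $N\perp TZ$ and $B$ is isometric. Let $\cH\subset TZ$ be the orthogonal complement to the orbits. The graded bundle
$$E'=\{e\in E|_Z:\ c(n)e=ic(Bn)e\ \text{ for all }n\in N\}$$
is a Clifford module for $\cH$. Since $\fg_z$ acts trivially on $\cH_z$, the spaces $(E'_z)^{\fg_z}$ descend to a Clifford module $E_\red$ over $M_\red$. Its sections are the invariant sections of $E'$.

We have $E|_Z\cong E'\otimes\bigwedge(N\otimes\C)$, where $BN\oplus N$ has the complex structure $Bn\mapsto n$. So in Example \ref{level} a spinor bundle $S$ reduces to a spinor bundle $S_\red$. For a circle, this amounts to splitting off the trivial plane spanned by the orbit and the positive normal, as in \cite{CKT}.

\subsection{Reduction at other levels}\label{redlambda}
In the setting of \S\ref{shift}, we have $M\times\cO=G\times_TM$. A map $\Phi:M\to\fg$ that is only $T$-equivariant defines a $G$-equivariant map $\Psi[g,x]=\Ad_g(\Phi(x)-\lambda)$ on this space. If $\lambda$ is a regular value of $\Phi$ and $T$ acts locally freely on $\Phi^{-1}(\lambda)$, then Example \ref{level} applies to $\Psi$. It gives a spinor bundle $S_\red$ over $\Phi^{-1}(\lambda)/T$, and this space maps naturally to $M/G$.

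\section{The main theorems}\label{sec:main}

We give three versions of the principle. The first is a homotopy condition, the second a pointwise inequality, and the third a condition on representations. We write $W_x=(\fg\cdot x)^\perp\subset T_xM$ for the slice at $x$.

In the setting of \S\ref{shift}, put $\ft_x=\ft\cap\fg_x$ and
$$d(x,\beta)=\langle\mu(x)-\lambda,\beta\rangle+\tfrac12\tau(\beta,T_xM)-\tfrac12\tau(\beta,\fg),\qquad\beta\in\ft_x.$$
This is continuous on the closed set of such pairs $(x,\beta)$, and it does not depend on the connection. The {\bf core} is the compact $T$-invariant set
$$C_\lambda=\{x\in M:\ d(x,\beta)\le0\text{ for some nonzero }\beta\in\ft_x\}.$$

\begin{Theorem}\label{thm1}
{\bf Only the homotopy class on the core matters.}
Let a compact connected group $G$ act on a compact spin$^c$ manifold $(M,S)$, locally freely on a dense set. Then $\mu\ne\lambda$ on $C_\lambda$. Let $\Phi:M\to\fg$ be a smooth $T$-equivariant map, such that $\lambda$ is a regular value and $T$ acts locally freely on $\Phi^{-1}(\lambda)$. Assume that $\Phi$ and $\mu$ are $T$-equivariantly homotopic as maps $C_\lambda\to\fg\smallsetminus\{\lambda\}$. Then $Q(M,S)^\lambda$ is the image of $Q(\Phi^{-1}(\lambda)/T,S_\red)$ in $K_0(M/G)$.
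\end{Theorem}

\begin{Remark}
For a torus, $x$ lies outside the core exactly when $\lambda|_{\ft_x}$ is interior to the convex hull of the weights of $\ft_x$ on $S_x$. For a circle and $\lambda=0$, the core consists of the fixed points at which $|\text{fiber weight}|\ge\sum|\text{tangent weights}|$.
\end{Remark}

\begin{Theorem}\label{thm2}
{\bf Spin$^c$ quantization commutes with reduction.}
Let a unimodular Lie group $G$ act properly on a spin$^c$ manifold $(M,S)$, with $M/G$ compact. Let $\Phi:M\to\fg$ be a smooth equivariant map, such that $0$ is a regular value and $G$ acts locally freely on $Z=\Phi^{-1}(0)$. Assume that
\begin{equation}\label{ineq}
\beta=\Phi(x)\in\fg_x\smallsetminus\{0\}\quad\Longrightarrow\quad w_x(\beta)+\tau(\beta,W_x)>\tau(\beta,\fg\cdot x).
\end{equation}
Then $Q(M,S)^G=i_*Q(M_\red,S_\red)$ in $K_0(M/G)$.
\end{Theorem}

\begin{Remark}
For $G=S^1$ the right side of \eqref{ineq} vanishes, and \eqref{ineq} is exactly the hypothesis of \cite[Theorem 3]{CKT}. That theorem follows by taking indices.
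\end{Remark}

To state the main theorem, let $x$ be a critical point and $\beta=\Phi(x)$. By equivariance, $G_x$ fixes $\beta$. Hence $G_x$ preserves the splitting $W_x=W_0\oplus W_1$ into the kernel and the image of $\beta$. It also preserves the complex structure $J$ on $W_1$ for which the weights of $\beta$ are positive, and the {\bf vacuum}
$$E_x^\vac=\{e\in E_x:\ c(w)e=ic(Jw)e\ \text{ for all }w\in W_1\}.$$
Let $K\subset G_x$ be a principal stabilizer for the action of $G_x$ on $W_0$. It contains $\exp(\R\beta)$.

\begin{Definition}\label{res}
The critical point $x$ is {\bf resonant} if $(E_x^\vac\otimes\Sym W_1)^K\ne0$, where $\Sym$ is the complex symmetric algebra.
\end{Definition}

This does not depend on the metric, because representations of compact groups are rigid under deformation.

\begin{Theorem}\label{main}
{\bf Main theorem: quantization commutes with reduction in the absence of resonance.}
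Let a unimodular Lie group $G$ act properly on $M$, with $M/G$ compact. Let $E$ be an equivariant graded Clifford module, $\Phi:M\to\fg$ a smooth equivariant map, and $Z$ a reducible submanifold. Assume that no critical point outside $Z$ is resonant. Then
$$Q(M,E)^G=i_*Q(M_\red,E_\red)\quad\text{in }K_0(M/G).$$
\end{Theorem}

To deduce Theorem \ref{thm1} we need the ``magical inequality'' of Paradan and Vergne \cite{PV1}, who introduced the function $d$ for $\beta=\mu(x)-\lambda$. We include a proof. If $\fl$ is the centralizer of a point of $\ft$, let $\rho_\fl$ be half the sum of its positive roots.

\begin{Lemma}[Paradan--Vergne]\label{magic}
Suppose that $\beta=\mu(x)-\lambda\in\ft_x$, and let $\fl$ be the centralizer of $m=\mu(x)$. Then $d(x,\beta)\ge0$. If equality holds, then $m=\lambda-\rho_\fl$, and the generic infinitesimal stabilizer near $x$ has derived algebra conjugate to $[\fl,\fl]$.
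\end{Lemma}

\begin{proof}
We have $\fg_x\subset\fl$, so
$$\tau(\beta,T_xM)-\tau(\beta,\fg)=\tau(\beta,W_x)+\tau(\beta,\fl/\fg_x)-\tau(\beta,\fl).$$
The roots of $\fl$ vanish on $m$. Hence $\langle\rho_\fl,m\rangle=0$ and $\tau(\beta,\fl)=2\langle\rho_\fl,\lambda\rangle$, and
$$d(x,\beta)=|\lambda-m-\rho_\fl|^2+\langle\rho_\fl,\lambda-\rho_\fl\rangle+\tfrac12\tau(\beta,W_x)+\tfrac12\tau(\beta,\fl/\fg_x).$$
All four terms are nonnegative, because $\lambda-\rho_\fl$ is dominant for $\fl$. If they vanish, then $\beta=-\rho_\fl$ is regular in $\fl$ and acts trivially on $\fl/\fg_x$, so $[\fl,\fl]\subset\fg_x$. The kernel of the action of $\fg_x$ on $W_x$ is an ideal containing $\beta$, so it contains $[\fl,\fl]$. Thus the infinitesimal stabilizers of points of the slice lie between $[\fl,\fl]$ and $\fl$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm1} follows from Theorem \ref{thm2}]
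If $\mu(x)=\lambda$, then $\fg_x\subset\ft$ and $d(x,\beta)=\frac12\tau(\beta,W_x)$. This is positive for $\beta\neq0$, since the slice contains points with finite stabilizer. So $x\notin C_\lambda$.

By Tietze's theorem, smooth approximation and averaging, there is a smooth $T$-equivariant homotopy $h:M\times[0,1]\to\fg$ from $\Phi$ to $\mu$ that avoids $\lambda$ over a neighborhood $U$ of $C_\lambda$. Choose a smooth $T$-invariant function $\varphi:M\to[0,1]$, supported in $U$ and equal to $1$ on $C_\lambda$. The map $h(x,\varphi(x))$ has the same $\lambda$-level as $\Phi$ and agrees with $\Phi$ near it. So we may assume that $\Phi=\mu$ on $C_\lambda$.

Every critical orbit of the map $\Psi$ of \S\ref{redlambda} contains a point $[1,x]$ with $\beta=\Phi(x)-\lambda\in\ft_x$. The tangent space there is $T_xM\oplus\fg/\ft$, the tangent space to the orbit is $\fg/\ft_x$, and the fiber weight is $2\langle\mu(x)-\lambda,\beta\rangle$. So \eqref{ineq} asks that $d(x,\beta)>0$ when $\beta\ne0$. Off the core this holds by definition. On the core it holds by Lemma \ref{magic}, since equality would force $\fl=\ft$ and $\beta=0$. Now apply Theorem \ref{thm2} to $M\times\cO$, and use \S\ref{shift}.
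\end{proof}

\begin{proof}[Proof that Theorem \ref{thm2} follows from Theorem \ref{main}]
On $S_x^\vac$, the signs in \eqref{weights} that belong to the planes of $W_1$ are positive. So every weight of $\beta$ on $S_x^\vac\otimes\Sym W_1$ is at least
$$\tfrac12\big(w_x(\beta)+\tau(\beta,W_x)-\tau(\beta,\fg\cdot x)\big)>0.$$
Since $\exp(\R\beta)\subset K$, the point $x$ is not resonant.
\end{proof}

On a given manifold, the effects of different resonances may cancel. For tori, however, each resonance can be made to occur alone, and the conclusion then fails. Note that for a torus the group $K$ acts trivially on $W_0$ and on $\fg\cdot x$, so it acts on $S_x^\vac$ by a single character $\kappa$.

\begin{Proposition}\label{sharp}
Let $(K,W_1,\beta,\kappa)$, with $\beta\ne0$, be the data of a resonant point for a spin$^c$ action of a torus $T$. Then there are a compact spin$^c$ $T$-manifold with nonzero invariant index, and a nowhere zero invariant map from it to $\ft$, whose resonant points form a single orbit and have the given data.
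\end{Proposition}

\begin{proof}
Extend $\kappa$ and the weights of $W_1$ from $K$ to $T$. Let $X=\mathbb P(W_1\oplus\C)$, with origin $o$, and choose a spinor bundle whose vacuum at $o$ is $\C_\kappa$. The tautological line bundle has weight $0$ at $o$, and positive $\beta$-weight at all other points fixed by $\beta$. After twisting by a high power of it, all $\beta$-weights of the spinor bundle at those other points are positive. Expand the fixed point formula for the equivariant index of $X$ in a generic direction close to $\beta$. The point $o$ contributes $\pm\C_\kappa\otimes\Sym W_1$, and all other terms have positive $\beta$-weights. So the $K$-invariant part of the index is $\pm F$, where $F=(\C_\kappa\otimes\Sym W_1)^K$ is nonzero and finite dimensional.

Identify $T/K=(S^1)^k$ and $\ft=\fk\oplus\R^k$. Let $T/K$ act on $Y=(S^2)^k$, with a spin$^c$ structure whose moment map $\mu_Y$ is given by the height functions and has image $[-R-\frac12,R+\frac12]^k$. The index of $Y$ contains each weight in this cube once. So for large integers $R$, the invariant index of $X\times Y$ is $\pm\dim F$.

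Put $\Phi=\beta+\epsilon\mu_Y$ with $\epsilon>0$ small. There are finitely many stabilizers, so $\beta$ fixes every critical point $(x,y)$. If $x\ne o$, the weights of $\Phi(x,y)$ on the spinors are positive, and there is no resonance. Suppose that $x=o$ and $\gamma=\mu_Y(y)\ne0$. Each coordinate of $\gamma$ is $0$ or $\pm(R+\frac12)$, and the group in Definition \ref{res} is the full stabilizer $T_y$. Invariance under $\beta$ leaves finitely many weights of $\C_\kappa\otimes\Sym W_1$, independent of $R$. The weights coming from $Y$ pair with $\gamma$ to give at least $|\gamma|^2$. So the total $\gamma$-weight is at least $|\gamma|^2-C|\gamma|$, which is positive for large $R$. There remains the orbit $\{o\}\times\mu_Y^{-1}(0)$, which has the given data.
\end{proof}

\begin{Example}
Let $G=S^1$, and let $x$ be a fixed point with $\Phi(x)>0$, fiber weight $w$ and tangent weights $a_j$. Then $x$ is resonant exactly when $-\frac12(w+\sum|a_j|)$ is a nonnegative integer combination of the $|a_j|$. The hypothesis of \cite{CKT} is that this number is negative. Take $S^4\subset\C^2\oplus\R$ with weights $2$ and $3$, constant fiber weight $-7$, and $\Phi$ the height function. The number at the north pole is $1$. So Theorem \ref{main} applies, although \eqref{ineq} fails.
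\end{Example}

\begin{Example}\label{sphere}
Let $T^2$ act on $S^{12}\subset\C^3\oplus\C^3\oplus\R$ by $(a,b)\cdot(z,w,h)=(az,bw,h)$. Twist the spin structure by a weight $\eta\in(\frac12+\Z)^2$, so that $\mu\equiv\eta$, and take $\lambda=0$. The round sphere has no harmonic spinors, so its index is zero. The map $\Phi=(|z|^2-|w|^2,h)$ has reduced space $\CP^2\times\CP^2$, with index
$$\pm\tfrac14\big(\eta_1^2-\tfrac14\big)\big(\eta_2^2-\tfrac14\big).$$

The orbit space is a disc bounded by the arcs $z=0$ and $w=0$, and $\Phi$ has degree $\pm1$ on its boundary. The core is the union of the first arc, if $|\eta_1|\ge\frac32$, and the second arc, if $|\eta_2|\ge\frac32$. So Theorem \ref{thm1} applies exactly when some $|\eta_j|$ equals $\frac12$. These are exactly the cases in which the two indices agree.

An abstract moment map sends the boundary into the union of a vertical and a horizontal line, and so has degree zero. Its regular reduced spaces therefore have signature zero, and none of them is cobordant to $\CP^2\times\CP^2$.
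\end{Example}

\section{Presymplectic corollaries}\label{sec:cor}

For moment maps, the hypotheses of section \ref{sec:main} can be checked once and for all.

First let $(M,\omega,\mu)$ be a Hamiltonian symplectic manifold with a prequantum line bundle $L$ and a compatible almost complex structure. Put $S_p=\bigwedge^{0,*}T^*M\otimes L^p$. Choose an invariant metric on the bundle $M\times\fg$, and let $\Phi:M\to\fg$ be dual to $\mu$. At a critical point $x$ with $\beta=\Phi(x)$, let $\fn_x\subset\fg$ be the sum of the negative eigenspaces of the quadratic form $q(X)=\langle\mu(x),[X,[\beta,X]]\rangle$.

\begin{Corollary}\label{cor1}
{\bf Symplectic quantization commutes with reduction in $K$-homology.}
Let $G$ be unimodular and act properly with $M/G$ compact, and let $0$ be a regular value of $\mu$. If $p|\beta|^2>\tau(\beta,\fn_x)$ at all critical points with $\beta\ne0$, then
$$Q(M,S_p)^G=i_*Q\big(M_\red,\textstyle\bigwedge^{0,*}T^*M_\red\otimes L_\red^p\big).$$
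If $\fg$ has an $\Ad$-invariant inner product, this holds for all $p\ge1$.
\end{Corollary}

\begin{proof}
Let $\alpha_j$ be the weights of $\beta$ on the complex space $T_xM$. Then $w_x(\beta)=2p|\beta|^2+\sum\alpha_j$, and \eqref{ineq} reads
$$p|\beta|^2+\sum_{\alpha_j>0}\alpha_j>\tau(\beta,\fg).$$
The form $\omega(u,\beta u)$ equals $\alpha_j|u|^2$ on the $j$th weight line, and it pulls back to $q$ under $X\mapsto X\cdot x$. For $a>0$, the part of $\fn_x^\perp$ that $\beta$ rotates with speed $a$ injects into $T_xM$. Since $q\ge0$ on it, its dimension is at most that of the weight space for $+a$. Hence $\sum_{\alpha_j>0}\alpha_j\ge\tau(\beta,\fg)-\tau(\beta,\fn_x)$, and Theorem \ref{thm2} applies.

Take $N_z=J(\fg\cdot z)$. We have $\langle d\mu(JX_M),Y\rangle=\langle X_M,Y_M\rangle$, so $B$ is homotopic through isomorphisms to $J^{-1}$. For $B=J^{-1}$ we get $E'=\bigwedge^{0,*}\cH^*\otimes L^p$, as required. Finally, for an invariant inner product $q(X)=|[\beta,X]|^2$, so $\fn_x=0$.
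\end{proof}

Taking indices gives the theorem of Meinrenken \cite{M} and, for unimodular groups, that of Mathai and Zhang \cite[Theorem 1.1]{MZ}, with an explicit bound on $p$.

Now let $(M,S)$ be a compact connected spin$^c$ manifold with an action of a compact connected group. Let $\mu$ be a moment map and $\fg_M$ the generic infinitesimal stabilizer. Let $A\subset\ft$ be the finite set of points $m$ whose centralizer $\fl$ satisfies $m=\lambda-\rho_\fl$ and has $[\fl,\fl]$ conjugate to $[\fg_M,\fg_M]$. Fix a sufficiently small $T$-invariant neighborhood $U$ of $\mu^{-1}(A)$. For $\epsilon\in\ft$, put
$$Y=\{x\in U:\ \dim\fg_x=\dim\fg_M,\ \ \mu(x)-\lambda-\epsilon\in\ft_x\}.$$

\begin{Corollary}\label{cor2}
{\bf Presymplectic quantization commutes with reduction in $K$-homology.}
For almost all small $\epsilon$, the space $Y/T$ is a compact spin$^c$ orbifold, and $Q(M,S)^\lambda$ is the image of its quantization in $K_0(M/G)$.
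\end{Corollary}

\begin{proof}
We apply Theorem \ref{main} to the map $\Psi[g,x]=\Ad_g(\mu(x)-\lambda-\epsilon)$ on $G\times_TM$. Call $x$ critical if $\beta=\mu(x)-\lambda-\epsilon\in\ft_x$. As in section \ref{sec:main}, there is no resonance where $d(x,\beta)>0$. By Lemma \ref{magic} and compactness, this covers all critical points outside $U$ when $\epsilon$ is small.

Now work near $\mu^{-1}(m)$, for $m\in A$. There $\mu$ is transverse to $\fl$ by equivariance, so $\Sigma=\mu^{-1}(\fl)$ is a submanifold. It contains the critical points. For $x\in\Sigma$, the algebra $\fg_x\subset\fl$ contains a conjugate of $[\fg_M,\fg_M]$, and hence contains $[\fl,\fl]$ by dimension. So $\fg_x=[\fl,\fl]+\ft_x$ and $\mu(x)\in\ft$. By the slice theorem for $T$, the point $x$ is joined to $\mu^{-1}(m)$ within the fixed set of $\ft_x$, so $\mu(x)-m\perp\ft_x$. Write $\epsilon=\epsilon'+\epsilon''$ with $\epsilon'\in\ft_x$ and $\epsilon''\perp\ft_x$. Then $x$ is critical exactly when $\mu(x)=m+\epsilon''$, and in that case
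$$\beta=-\rho_\fl-\epsilon',\qquad \tfrac12\tau(\beta,\fg_x)=-\langle\rho_\fl,\beta\rangle,\qquad d(x,\beta)=\tfrac12\tau(\beta,W_x).$$

Only finitely many algebras $\ft_x$ and weights on $W_x$ occur. So for almost all $\epsilon$, the last quantity vanishes exactly when $\ft_x$, and hence $\fg_x$, acts trivially on $W_x$. This means that $x\in Y$. Thus $Y$ is compact and contains all the resonant points.

On the open part of $\Sigma$ where $\dim\fg_x$ is minimal, $\ft_x$ is locally constant, and $\mu$ maps to the affine space $m+(\ft\cap\ft_x^\perp)$. By Sard's theorem we may assume that $m+\epsilon''$ is a regular value. Then $Y$ is a manifold with $T_xY=\ker d\mu$, and $d\mu$ has image $\fg_x^\perp$. So $Z=G\times_TY$ is reducible, with $N$ a $T$-invariant complement to $TY$ in $TM|_Y$.

The complement to $BN$ in the orbit directions $\fg/\ft_x$ is $\fl/\ft$. So $E'$ is a spinor module for $\cH\oplus\fl/\ft$. Its $\ft_x$-weights are $-\rho_\fl+\frac12\sum\pm\alpha$, summed over the positive roots of $\fl$. Such a weight vanishes exactly when all the signs are positive. Hence $E_\red$ is a spinor bundle. Theorem \ref{main} and \S\ref{shift} complete the proof.
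\end{proof}

Taking indices gives the multiplicity formula of Paradan and Vergne \cite[Theorem 1.4]{PV1}. The points of $A$ are their ``ancestors'' of $\lambda$, and the shift by $\epsilon$ is their way of treating singular levels.

\section{The deformed operator}\label{sec:def}

We return to the setting of Theorem \ref{main}. Following \cite{TZ,Br}, put
$$D_t=D+it\,c(v),\qquad t\ge1.$$
Each $D_t$ represents $Q(M,E)^G$. This section proves the following estimate.

\begin{Proposition}\label{gap}
Let $F\subset M$ be a closed invariant set that contains no resonant point. There is $\gamma>0$ such that
$$\|D_ts\|^2\ge\gamma t\|s\|^2$$
for all large $t$ and all smooth invariant sections $s$ supported in $F$.
\end{Proposition}

\begin{proof}
{\em Step 1: localization.} We have
$$D_t^2=D^2+t^2|v|^2+it\sum c(e_j)c(\nabla_{e_j}v)-2it\nabla_v,$$
and $D^2-\nabla^*\nabla$ is bounded. On invariant sections, $\nabla_{X_M}$ acts as a bundle endomorphism that depends linearly on $X\in\fg$. Hence $\nabla_v$ acts as an invariant, and therefore bounded, endomorphism. This gives
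\begin{equation}\label{apriori}
\|\nabla s\|^2+t^2\big\||v|s\big\|^2\le\|D_ts\|^2+Ct\|s\|^2.
\end{equation}
If $\varphi_k$ are finitely many smooth invariant functions with $\sum\varphi_k^2=1$, then
\begin{equation}\label{IMS}
\sum\|D_t(\varphi_ks)\|^2=\|D_ts\|^2+\sum\big\||d\varphi_k|s\big\|^2.
\end{equation}
Since $F/G$ is compact, it suffices to prove the estimate for sections supported in some invariant neighborhood of each $x\in F$. If $v(x)\neq0$, it follows from \eqref{apriori}.

{\em Step 2: passing to the slice.} Let $x$ be critical and not resonant. Write $H=G_x$, $\beta=\Phi(x)$ and $W=W_x$. Choose an $H$-invariant splitting $\fg=\fh\oplus\fm$, and identify $T_xM$ with the orthogonal sum $\fm\oplus W$. Split $\fm=\fm_0\oplus\fm_1$ into the kernel and the image of $\beta$.

A neighborhood of the orbit is $G\times_H\{y\in W:|y|<r\}$. Trivialize $E$ over the slice by radial parallel transport. An invariant section $s$ supported in this neighborhood becomes an $H$-equivariant function $u:W\to E_x$, and $\|s\|$ is equivalent to the $L^2$ norm of $u$. From now on, constants are independent of $t$ and of small $r$.

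The map $(X,w)\mapsto X\cdot y+w$ identifies $\fm\oplus W$ with $T_yM$. It respects the metric and the Clifford action up to $O(|y|)$. Under it, $v(y)$ becomes
$$\Phi_\fm(y)+\Phi_\fh(y)y=v_0(y)+v_1(y),\qquad v_k(y)\in\fm_k\oplus W_k.$$
Write $y=y_0+y_1$. The $W_1$-component of $v$ is $\Phi_\fh(y)y_1=\beta y_1+O(r|y_1|)$, so $|y_1|\le C|v|$. Equivariance under $\exp(\R\beta)$ shows that $v_1$ vanishes on $W_0$, and that the differential of $v_0$ at the origin vanishes on $W_1$. Therefore
$$v_1(y)=\beta y_1+\ell y_1+O(r|v|),\qquad\partial_wv_0=O(r)\ \text{ for unit }w\in W_1,$$
where $\ell:W_1\to\fm_1$ is the $H$-equivariant linear map $d\Phi_\fm(0)|_{W_1}$.

Let $\partial\!\!\!/_k=\sum c(e_j)\partial_j$ be the flat Dirac operator of $W_k$, with the constant Clifford action on $E_x$. Put
$$\cD^0_t=\partial\!\!\!/_0+it\,c(v_0(y)),\qquad\cD^1_t=\partial\!\!\!/_1+it\,c(\beta y_1+\ell y_1).$$
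Derivatives of $s$ in the directions $\fm\cdot y$ are $O(|s|)$. So, pointwise on the slice,
$$|D_ts-(\cD_t^0+\cD_t^1)u|\le C\big(r|\nabla s|+rt|v||s|+|s|\big).$$
With \eqref{apriori}, this yields
\begin{equation}\label{upper}
\|(\cD_t^0+\cD_t^1)u\|\le C\|D_ts\|+C(r\sqrt t+1)\|s\|.
\end{equation}

{\em Step 3: separation of variables.} The two operators use the Clifford actions of orthogonal subspaces, and the coefficients of $\cD_t^1$ do not depend on $y_0$. Hence
$$\cD_t^0\cD_t^1+\cD_t^1\cD_t^0=it\sum_{e_j\in W_1}c(e_j)c(\partial_jv_0)=O(rt).$$
For each $y_0$, the function $u(y_0,\cdot)$ is equivariant under the stabilizer of $y_0$, which contains a conjugate of $K$. The operator $\cD_t^1$ commutes with $H$, and the substitution $y_1\mapsto y_1/\sqrt t$ turns it into $\sqrt t\,\cD_1^1$. So Lemma \ref{osc} below gives $\|\cD_t^1u\|^2\ge\gamma_0t\|u\|^2$, and therefore
$$\|(\cD_t^0+\cD_t^1)u\|^2\ge(\gamma_0-Cr)\,t\,\|u\|^2.$$
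Compare this with \eqref{upper}, taking first $r$ small and then $t$ large.
\end{proof}

It remains to treat the model operator. The term $\ell$ vanishes for abelian groups. The point of the next lemma is that $\ell$ never creates a kernel.

\begin{Lemma}\label{osc}
Let $\cS$ be the space of $K$-equivariant Schwartz functions $W_1\to E_x$, and let $\cD=\partial\!\!\!/_1+ic(\beta y+\ell y)$. If $x$ is not resonant, there is $\gamma_0>0$ such that $\|\cD u\|^2\ge\gamma_0\|u\|^2$ for all $u\in\cS$.
\end{Lemma}

\begin{proof}
Since $\exp(\R\beta)\subset K$, differentiation along the vector field $\beta y$ acts on $\cS$ as a constant matrix. So on $\cS$,
\begin{equation}\label{square}
\cD^2=-\sum\partial_j^2+|\beta y|^2+|\ell y|^2+(\text{a constant Hermitian matrix}).
\end{equation}
This harmonic oscillator commutes with $K$, and it has discrete spectrum and Schwartz eigenfunctions. So it suffices to show that $\cD$ is injective on $\cS$.

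Give $\fm_1$, like $W_1$, the complex structure $J$ in which $\beta$ has positive weights. Then $\ell$ is complex linear, because it commutes with $\beta$. For $w\in\fm_1\oplus W_1$, put $b(w)=\frac12(c(w)-ic(Jw))$. These operators are complex linear in $w$, they satisfy the canonical anticommutation relations, and $c(w)=b(w)-b(w)^*$. Choose a unitary basis $f_j$ of $W_1$ with $\beta f_j=a_jJf_j$, and let $z_j$ be the coordinates. Put
$$b_j=b(f_j),\quad A_j=2\frac{\partial}{\partial z_j}+a_j\bar z_j,\quad\delta_0=-\sum b_j^*A_j,\quad\delta_1=-i\,b(\ell y)^*.$$
Then $\cD=\delta+\delta^*$, where $\delta=\delta_0+\delta_1$. Both $\delta_0$ and $\delta_1$ preserve $\cS$ and have square zero. They anticommute, since $\delta_1$ is antiholomorphic in $y$. So $\delta^2=0$.

From $[A_j,A_j^*]=4a_j$ we get
$$\Delta:=(\delta_0+\delta_0^*)^2=\sum\big(A_j^*A_j+4a_jb_j^*b_j\big).$$
The kernel of $\Delta$ in $\cS$ consists of the $K$-equivariant functions $p(\bar z)e^{-\sum a_j|z_j|^2/2}$, with $p$ an antiholomorphic function with values in $\bigcap\ker b_j=E_x^\vac$. Equivariance under $\exp(\R\beta)$ forces $p$ to be a polynomial. So this kernel is $(E_x^\vac\otimes\Sym W_1)^K=0$. By \eqref{square} with $\ell=0$, and expansion in Hermite functions, $\Delta$ is a bijection of $\cS$.

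Let $h=\delta_0^*\Delta^{-1}$, so that $\delta_0h+h\delta_0=1$. Then
$$\Pi:=\delta h+h\delta=1+(\delta_1h+h\delta_1).$$
Grade $E_x$ by the eigenvalues of $\sum b(g_k)^*b(g_k)$, where $g_k$ is a unitary basis of $\fm_1$. The operator $h$ preserves this grading and $\delta_1$ raises it by one. So $\Pi-1$ is nilpotent, and $\Pi$ is invertible. Since $\Pi$ commutes with $\delta$, every $u\in\cS$ with $\delta u=0$ equals $\delta h\Pi^{-1}u$.

Finally, if $\cD u=0$, then $\delta u=\delta^*u=0$. Hence $\|u\|^2=\langle\delta^*u,h\Pi^{-1}u\rangle=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Proposition \ref{gap}, the small spectrum of $D_t$ comes from a neighborhood of $Z$. We embed the sections of $E_\red$ in that neighborhood as Gaussians, as in \cite{BL,TZ}. We then use the embedding to couple the two Dirac operators into an invertible one, a device familiar from relative index theory.

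\subsection*{A normal form near $Z$}
Use the metric of \S\ref{redE} along $Z$, and identify a neighborhood of $Z$ with a disc bundle in $\pi:N\to Z$. Choose a smooth equivariant family of complements $\fm_z$ to $\fg_z$ in $\fg$. Choose a metric connection on $N$ for which the vectors $X\cdot(z,n)$, $X\in\fm_z$, are horizontal. To obtain it, subtract from any metric connection the one-form that vanishes on $\cH$ and sends $X\cdot z$ to the difference between the covariant derivative and the Lie derivative along $X$.

The connection identifies $TN$ with $\pi^*(TM|_Z)$, which gives the total space of $N$ a metric. We may assume that the metric of $M$ agrees with it near $Z$. Radial parallel transport, for a connection on $E$ compatible with a pulled back connection on $\pi^*(TM|_Z)$, then identifies $E$ with the Clifford module $\pi^*(E|_Z)$.

Let $\Phi'(z,n)\in\fm_z$ be the element with $\Phi'(z,n)\cdot z=Bn$. Modulo $\fg_z$, every convex combination of $\Phi$ and $\Phi'$ equals $\Phi'(z,n)+O(|n|^2)$. This is nonzero for small $n\ne0$, because $B$ is injective. Since $\fg_{(z,n)}\subset\fg_z$, such a combination has no critical points near $Z$ other than those of $Z$. So we may replace $\Phi$ by $\Phi'$ near $Z$, using a cutoff function, without affecting the hypotheses. Near $Z$, the field $v$ is now the horizontal lift of $Bn$.

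\subsection*{The model operator}
On each fiber of $N$, with orthonormal basis $n_1,\dots,n_k$, put $V_t=\sum c(n_j)\partial_j+it\,c(Bn)$. Then
$$V_t^2=-\sum\partial_j^2+t^2|n|^2+t\sum ic(n_j)c(Bn_j).$$
The $ic(n_j)c(Bn_j)$ are commuting Hermitian involutions, and their joint $(-1)$-eigenspace is $E'$. Hence
$$\Gamma_t\sigma=(t/\pi)^{k/4}e^{-t|n|^2/2}\sigma$$
is an isometry from $L^2(E')^G$ onto the kernel of $V_t$ on invariant sections over $N$. On the orthogonal complement of the kernel, $V_t^2\ge2t$.

Extend the connection on $N$ to a metric connection on $TM|_Z$ for which $\cH$, $N$, $BN$ and the map $B$ are parallel. Choose a compatible connection on $E|_Z$; it preserves $E'$. Pull it back to $N$. Let $D_\cH$ be the formally self-adjoint part of $\sum c(e_j)\nabla_{\tilde e_j}$, where $e_j$ is an orthonormal frame of $\cH$ and $\tilde e_j$ is its horizontal lift. It differs from this sum by $c(Y)$, for a section $Y$ of $\cH$ over $Z$. The same formula over $Z$ defines an operator $D_\red$ on $L^2(E')^G$, which represents $Q(M_\red,E_\red)$.

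The operator $V_t$ commutes with horizontal parallel transport and anticommutes with $c(\cH)$. So it anticommutes with $D_\cH$. Thus, for invariant $s$ supported in a disc bundle,
\begin{equation}\label{model}
\|(D_\cH+V_t)s\|^2\ge\|V_ts\|^2\ge2t\big(\|s\|^2-\|\Gamma_t^*s\|^2\big).
\end{equation}
Since $|n|$ is constant in horizontal directions, we also have
\begin{equation}\label{inter}
(D_\cH+V_t)\Gamma_t=\Gamma_tD_\red.
\end{equation}

Up to terms of order zero that do not depend on $t$, the difference $D_t-(D_\cH+V_t)$ near $Z$ consists of derivatives along the horizontal lifts of the orbit directions of $Z$. By our choice of connection, these lifts are tangent to orbits. So this difference is bounded on invariant sections, uniformly in $t$.

\subsection*{The comparison}
Choose smooth invariant functions $\varphi,\psi$ with $\varphi^2+\psi^2=1$, such that $\varphi=1$ near $Z$ and $\varphi$ is supported where the normal form holds. Put
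$$I_t=\varphi\Gamma_t:L^2(E')^G\to L^2(E)^G.$$
For large $t$, the following hold with constants independent of $t$.
\begin{enumerate}
\item[(a)] $\|I_t\sigma\|\ge\frac12\|\sigma\|$, because the Gaussian concentrates at $Z$.
\item[(b)] $\|D_tI_t-I_tD_\red\|\le C$, by \eqref{inter} and the paragraph after it.
\item[(c)] $\|fI_t-I_tf|_Z\|\le C_f/\sqrt t$ for smooth invariant $f$, because $f(z,n)-f(z)=O(|n|)$.
\item[(d)] $\|D_ts\|^2+t\|I_t^*s\|^2\ge\gamma_1t\|s\|^2$ for some $\gamma_1>0$.
\end{enumerate}
To prove (d), apply \eqref{IMS}, then \eqref{model} to $\varphi s$ and Proposition \ref{gap} to $\psi s$. This gives
$$\|D_ts\|^2\ge t\big(\|\varphi s\|^2-\|I_t^*s\|^2\big)+\gamma t\|\psi s\|^2-C\|s\|^2.$$

Now reverse the grading on the second summand of $L^2(E)^G\oplus L^2(E')^G$, and consider the odd self-adjoint operator
$$P_t=\begin{pmatrix}D_t&\sqrt t\,I_t\\ \sqrt t\,I_t^*&-D_\red\end{pmatrix}.$$
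It is a bounded perturbation of $D\oplus(-D_\red)$, norm continuous in $t$. So it represents
$$Q(M,E)^G-i_*Q(M_\red,E_\red)\in K_0(M/G).$$
By (c), its commutator with each smooth invariant function is bounded uniformly in $t$. Moreover,
\begin{multline*}
\|P_t(s,\sigma)\|^2=\|D_ts\|^2+t\|I_t^*s\|^2+t\|I_t\sigma\|^2+\|D_\red\sigma\|^2\\
+2\sqrt t\operatorname{Re}\big\langle s,(D_tI_t-I_tD_\red)\sigma\big\rangle.
\end{multline*}
By (a), (b) and (d), this is at least $(\gamma_2t-C\sqrt t)(\|s\|^2+\|\sigma\|^2)$, with $\gamma_2>0$. So $P_t$ is invertible for large $t$, and $\|P_t^{-1}\|\to0$. By Lemma \ref{vanish}, its class is zero. This proves Theorem \ref{main}. \qed

\appendix
\section{Remark on conventions}\label{conv}

We write $X_M(x)=X\cdot x=\frac{d}{d\theta}\big|_{0}\exp(\theta X)x$. An element $\beta$ has weight $a$ on a complex line if $\exp(\theta\beta)$ acts by $e^{ia\theta}$. Clifford multiplication is odd and skew-adjoint, with $c(w)^2=-|w|^2$.

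The unit rotation of the plane spanned by $e$ and $Je$ lifts to $\frac12c(e)c(Je)$, which equals $i/2$ on the kernel of $c(e)-ic(Je)$. This is why the vacuum carries the positive signs in \eqref{weights}. A group acts on functions by $(gu)(y)=g\,u(g^{-1}y)$, so the antiholomorphic polynomials on $W_1$ form the representation $\Sym W_1$.

In Corollary \ref{cor1}, the metric is $\omega(\cdot,J\cdot)$, the curvature of $L$ is $-i\omega$, and $\beta\in\fg_x$ has weight $\langle\mu(x),\beta\rangle$ on $L_x$. Then $d\langle\mu,X\rangle=\iota(X_M)\omega$ and $\omega(X_M,Y_M)=\langle\mu,[X,Y]\rangle$.

\end{document}
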